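# Multisections of Lefschetz fibrations: a proof by one rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykur and Hayano proved that Lefschetz fibrations with multisections are described by positive factorizations of boundary multitwists in a framed mapping class group. The genus and self-intersection of the multisection can be read from the factorization. We give a short proof of both directions of this theorem. It has one lemma, which obtains every factor, including the boundary twists, by cutting off a linear rotation of $\mathbb C^2$.

## 1. Introduction

### Known results

Kas [K] and Matsumoto [Ma] described Lefschetz fibrations by factorizations into right-handed Dehn twists. Sections correspond to factorizations of boundary twists, whose exponents give the self-intersections; see [Sm]. Half twists describe the branch points of braided surfaces [R].

Baykur and Hayano [BH1, Theorems 1.1 and 3.6] extended this picture to multisections, which may branch both at regular points and at critical points of the fibration. Their sequel [BH2] adds a classification up to Hurwitz equivalence, and Baykur and Hamada [BHa] determine the degrees in which multisections exist. Both papers refer to [BH1] for the description by factorizations. We know of no other proof of it.

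The proof in [BH1, §3] rests on five lemmas and an intersection count:

- a Birman–Hilden type lemma for surface involutions (Lemma 3.1);
- a normal form at a regular branch point (Lemma 3.2);
- the integration of an explicit horizontal distribution (Lemma 3.3), followed by a perturbation of a non-transverse push-off and a count of its intersections;
- an analysis of the equivariant mapping class group of the annulus, combined with Kas's monodromy theorem (Lemma 3.4);
- a comparison of the two kinds of branch point through the quotient of $\mathbb C^2$ by an involution (Lemma 3.5).

### What is new

The theorem is Baykur and Hayano's, and our contribution is a simpler proof. We keep the classical scheme of multiplying local monodromies. The new observation is that in each local model a single linear rotation covers the rotation of the base and preserves both the multisection and a normal vector field framing it. This has three consequences.

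1. One formula gives all the framed local monodromies. We need no involution lemma, equivariant mapping class group, quotient construction, or appeal to Kas's theorem.
2. Boundary twists are local monodromies of the same kind, namely those around zeros of the normal field. Both directions of the theorem therefore reduce to one lemma, uniformly in the genus and the degree.
3. The self-intersection formula is a sum of indices of monomials. No push-off has to be made transverse.

The normal form at a regular branch point also becomes a single application of the inverse function theorem. The argument treats disconnected multisections at no extra cost, an extension indicated in [BH1, BH2].

Computing the monodromy of a weighted homogeneous polynomial from its circle action is classical [Mi, §9]; see [Se, §4] for a compactly supported version. Our normal fields at branch points are the infinitesimal versions of the push-offs in [BH1]. We use no result of [BH1] or [BH2].

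## 2. The theorem

Everything is smooth and oriented. Charts and identifications preserve orientation, and mapping classes are composed from right to left.

### Multisections

A *genus-$g$ Lefschetz fibration* is a map $f\colon X\to S^2$ from a closed 4-manifold, with connected regular fibres of genus $g$, which has the form $f=zw$ in charts at each critical point. Each fibre contains at most one critical point.

For $n\ge1$, an *$n$-section* is a closed embedded surface $S\subset X$, with normal bundle $NS$, satisfying the following conditions.

- **(S1)** The map $f|_S$ has degree $n$. It is an orientation-preserving local diffeomorphism except at finitely many *branch points*, where it is $z\mapsto z^2$ in suitable charts.
- **(S2)** At a branch point $p\notin\operatorname{Crit}f$, the map $df_p\colon N_pS\to T_{f(p)}S^2$ is an orientation-preserving isomorphism.
- **(S3)** At a branch point in $\operatorname{Crit}f$, there are charts in which $f=zw$ and $S=\{z=w\}$.

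### The framed mapping class group

Fix a closed surface $\Sigma$ of genus $g$ and a set $V=\{v_1,\dots,v_n\}$ of nonzero tangent vectors at distinct points $p_1,\dots,p_n$. Let $\operatorname{Mod}(\Sigma,V)$ be $\pi_0$ of the group of orientation-preserving diffeomorphisms whose differentials permute $V$.

Replacing each $p_i$ by its circle of directions gives a surface $\Sigma_g^n$ with boundary. Let $u_i$ be the direction of $v_i$. This gives the standard identification of $\operatorname{Mod}(\Sigma,V)$ with the group $\operatorname{Mod}(\Sigma_g^n;\{u_1,\dots,u_n\})$ of [BH1].

### The twists

Fix a smooth nonincreasing function $\rho\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Define diffeomorphisms $h_b$ ($b\in\mathbb R$) of the disc $\Delta=\{|z|\le4\}$ and $T$ of the annulus $A=\{\frac14\le|z|\le4\}$ by

$$
h_b(z)=e^{2\pi i b\rho(|z|)}z,
\qquad
T(z)=\begin{cases}h_{1/2}(z),&|z|\ge1,\\[2pt] 1/h_{1/2}(1/z),&|z|\le1.\end{cases}
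$$

The map $T$ rotates the circle $|z|=s$ through an angle that falls from $2\pi$ to $0$ as $s$ increases. So it is the right-handed Dehn twist. Near the unit circle it is $z\mapsto-z$.

Embed $\Delta$ or $A$ in $\Sigma$ so that the vectors of $V$ based in the image are exactly those listed below. Extending by the identity defines four kinds of element of $\operatorname{Mod}(\Sigma,V)$.

| Twist | Map | Vectors | Subscript |
|---|---|---|---|
| $\tilde\tau_\alpha$ | $h_{1/2}$ on $\Delta$ | $-z$ at $z=\pm1$ | $\alpha$ is the arc $[-1,1]$ |
| $\tilde t_c$ | $T$ on $A$ | $iz$ at $z=\pm1$ | $c$ is the unit circle |
| $t_c$ | $T$ on $A$ | none | $c$ is the unit circle |
| $t_{\delta_j}^{\,a}$, $a\in\mathbb Z$ | $h_a$ on $\Delta$ | $v_j=1$ at $z=0$ | $\delta_j$ encircles $p_j$ |

These are the classes used in [BH1], where the first two are drawn in Figures 1–3. On $\Sigma_g^n$, the class $\tilde\tau_\alpha$ is the positive half twist that exchanges two of the points $u_j$ and preserves the arc $\alpha$ joining them. The class $\tilde t_c$ is the lift of the Dehn twist that exchanges two of the $u_j$ and preserves the pair of arcs making up $c$. The last two are ordinary Dehn twists and powers of boundary twists.

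### Statement

Consider a relation in $\operatorname{Mod}(\Sigma,V)$ of the form

$$
\tilde\tau_{\alpha_k}\cdots\tilde\tau_{\alpha_1}\;
t_{c_l}\cdots t_{c_{r+1}}\;
\tilde t_{c_r}\cdots\tilde t_{c_1}
=t_{\delta_1}^{a_1}\cdots t_{\delta_n}^{a_n}.
\tag{1}
$$

Its *graph* $\Gamma$ has vertices $p_1,\dots,p_n$. Each factor $\tilde\tau_{\alpha_j}$ or $\tilde t_{c_j}$ gives an edge joining the two points it exchanges. For a component $K$ of $\Gamma$, let $n_K$ be its number of vertices. Let $k_K$ and $r_K$ be its numbers of edges of the first and second kind.

**Theorem** (Baykur–Hayano)**.**

**(a)** *Let $f$ be a genus-$g$ Lefschetz fibration with monodromy factorization $t_{c_l}\cdots t_{c_1}=1$ in $\operatorname{Mod}(\Sigma)$. Let $S$ be an $n$-section with $k$ branch points outside $\operatorname{Crit}f$ and $r$ in $\operatorname{Crit}f$, the latter corresponding to $c_1,\dots,c_r$. Then the curves $c_j$ can be isotoped in $\Sigma$ so that (1) holds for some arcs $\alpha_j$ and integers $a_i$.*

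**(b)** *Conversely, every relation (1) is realized by a genus-$g$ Lefschetz fibration with monodromy factorization $t_{c_l}\cdots t_{c_1}=1$ and an $n$-section $S$ as in (a).*

*In both cases the components of $S$ correspond to the components of $\Gamma$. The component $S_K$ corresponding to $K$ has degree $n_K$, and*

$$
g(S_K)=\tfrac12(k_K+r_K)-n_K+1,
\qquad
S_K\cdot S_K=2k_K+r_K-\sum_{p_i\in K}a_i.
\tag{2}
$$

In particular, $S$ is connected exactly when $\Gamma$ is. In that case
$$g(S)=\tfrac12(k+r)-n+1,\qquad S\cdot S=2k+r-\sum_i a_i,$$
which is the statement in [BH1].

**On the hypotheses.** The connectedness condition is worded in [BH1] as the requirement that the arcs and curves meet every $u_i$. It must be read as connectedness of $\Gamma$, as it is stated in [BH2, §2]. Indeed, two disjoint spherical 2-sections satisfy the weaker wording, and the formula for connected $S$ would assign them genus $-1$.

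We do not need relative minimality. As usual, the fibration in (b) is relatively minimal exactly when no $c_j$ is null-homotopic in $\Sigma$.

## 3. Three standard facts

Where $f|_S$ is a local diffeomorphism, we identify $NS$ with the tangent planes of the fibres. A nonvanishing section $\nu$ of $NS$ then marks each fibre with $n$ tangent vectors. We use the following general facts; see [St] and [H, Chapter 5] for the last two.

**(F1) Ehresmann's theorem.** Let $Y\to B$ be a proper submersion with surface fibres. Let $S\subset Y$ be a submanifold that is a finite covering of $B$, and let $\nu$ be a nonvanishing section of $NS$. If the fibres have boundary, assume that a product structure is given near that boundary, away from $S$. Then $(Y,S,\nu)$ is trivial over every disc in $B$, compatibly with the given product structure near the boundary.

This is proved by parallel transport, as usual. Local product connections preserving $S$ and $\nu$ all agree at points of $S$, so a partition of unity patches them to a connection preserving both.

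**(F2) Monodromy.** Bundles with fibre $(\Sigma,V)$ over a circle, with one fibre identified with $(\Sigma,V)$, are classified by their monodromy in $\operatorname{Mod}(\Sigma,V)$.

Now remove $N$ disjoint open discs from $S^2$. Join them to a base point by paths that are otherwise disjoint, numbered counterclockwise. The monodromies $\mu_1,\dots,\mu_N$ of a bundle around these discs satisfy $\mu_N\cdots\mu_1=1$. Every such tuple occurs, since the base retracts to a wedge of $N-1$ circles.

**(F3) The Euler number.** Let $S_0\subset X$ be a closed connected surface. For a section of $NS_0$ with finitely many zeros, the sum of the indices is $S_0\cdot S_0$. Conversely, suppose a section is given on finitely many disjoint closed discs, vanishes at most at their centres, and has this index sum. Then it extends over $S_0$ with no further zeros.

## 4. The local lemma

The following table defines four models on $\mathbb C^2$. Each consists of a map $f$, a surface $S=\{s=0\}$, and a vector field $\nu$ along $S$ with $df(\nu)=0$. For $a<0$, read $w^a$ as $\bar w^{-a}$.

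| Model | $f$ | $s$ | $\nu$ | $ds(\nu)$ on $S$ | Weights $(b,b')$ | Twist |
|---|---|---|---|---|---|---|
| I | $w$ | $w-z^2$ | $(-z,0)$ | $2z^2$ | $(\frac12,1)$ | $\tilde\tau_\alpha$ |
| II | $zw$ | $z-w$ | $(iz,-iw)$ | $2iz$ | $(\frac12,\frac12)$ | $\tilde t_c$ |
| III | $zw$ | $1$ (so $S=\emptyset$) | none | none | $(\frac12,\frac12)$ | $t_c$ |
| IV$_a$ | $w$ | $z$ | $(w^a,0)$ | $w^a$ | $(a,1)$ | $t_\delta^{\,a}$ |

Two properties can be read from the table. First, $ds$ trivializes $NS$, so as a section of $NS$,

$$
\nu\ \text{ has index }\ 2,\ 1,\ a\ \text{ at the origin in models I, II, IV}_a\text{, respectively.}
\tag{3}
$$

Second, put $R_\theta(z,w)=(e^{ib\theta}z,\,e^{ib'\theta}w)$ for $\theta\in\mathbb R$. In every row,

$$
f\circ R_\theta=e^{i\theta}f,
\qquad\text{and } R_\theta \text{ preserves } S \text{ and } \nu.
\tag{4}
$$

Let $D\subset\mathbb C$ be the closed unit disc. In each model put
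$$M=\{|z|\le4,\ |w|\le4,\ |f|\le1\}.$$

A *block* consists of a proper map $f\colon Y\to D$ from a 4-manifold, a compact surface $S\subset Y$, and a section $\nu$ of $NS$, such that:

- $(Y,f,S,\nu)$ contains a copy of one model $M$;
- away from the origin of $M$, the map $f$ is a submersion, $f|_S$ is a local diffeomorphism, and $\nu\ne0$;
- the fibre over $1$, with its vectors $\nu$, is identified with $(\Sigma,V)$.

**Lemma.** *The monodromy of a block around $\partial D$ is the twist listed for its model, taken with respect to the embedding of $F=M\cap f^{-1}(1)$ in $\Sigma$. Every twist of the four kinds is the monodromy of such a block.*

*Proof.* The coordinate $z$ identifies $F$ with $\Delta$ when $f=w$, and with $A$ when $f=zw$. The vectors $\nu$ on $F$ become exactly those in the definition of the corresponding twist.

Call $\{|z|>1\}$ and $\{|w|>1\}$ the *ends* of $M$, omitting the second when $f=w$, since it is then empty. The ends are disjoint and miss $S$. Write $\zeta=z$ on the first end and $\zeta=w$ on the second. The coordinates $(\zeta,f)$ identify each end with $\{1<|\zeta|\le4\}\times D$, and in them
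$$R_\theta(\zeta,f)=(e^{ib\theta}\zeta,\ e^{i\theta}f).$$

Define a flow $\Phi_\theta$ on $M$ to be $R_\theta$ off the ends, and

$$
\Phi_\theta(\zeta,f)=\big(e^{ib\theta\rho(|\zeta|)}\zeta,\ e^{i\theta}f\big)
\tag{5}
$$

on the ends. It is smooth because $\rho=1$ on $[0,2]$. By (4), it covers the rotation of $D$ and preserves $S$ and $\nu$.

Let $M_0=M\cap\{|z|<3,\ |w|<3\}$. On the collar $C=M\setminus M_0$, formula (5) is $\mathrm{id}\times e^{i\theta}$. By (F1), $Y\setminus M_0$ together with $S$ and $\nu$ is a product over $D$, compatibly with $(\zeta,f)$ near $|\zeta|=3$. So $\Phi_\theta|_{M_0}$ extends smoothly over $Y\setminus M_0$ as $\mathrm{id}\times e^{i\theta}$.

The monodromy is therefore $\Phi_{2\pi}|_F$, extended by the identity. If $f=w$, this is $h_b$. If $f=zw$, it applies $h_{1/2}$ to $z$ where $|z|\ge1$ and to $w=1/z$ where $|z|\le1$, so it is $T$. This proves the first assertion.

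Conversely, take the embedding $F\subset\Sigma$ that defines a given twist. Glue $M$ to $(\Sigma\setminus M_0)\times D$ along $C=(F\setminus M_0)\times D$. For each $p_i\notin F$, add $\{p_i\}\times D$ to $S$, with $\nu=v_i$. The result is a block, and by the first assertion its monodromy is the given twist. $\square$

## 5. Proof of the theorem

Rewrite (1) as

$$
t_{\delta_n}^{-a_n}\cdots t_{\delta_1}^{-a_1}\;
\tilde\tau_{\alpha_k}\cdots\tilde\tau_{\alpha_1}\;
t_{c_l}\cdots t_{c_{r+1}}\;
\tilde t_{c_r}\cdots\tilde t_{c_1}=1.
\tag{6}
$$

We show that this is the relation of (F2) for a fibration with one block for each of its $l+k+n$ factors. In models II and III, the unit circle of $F$ is the vanishing cycle: it belongs to the family of circles $|z|=|w|=\sqrt t$ in the fibres over $t\in(0,1]$, which shrink to the origin.

### Proof of (a)

*Charts.* At a critical point, $(f,S)$ has the form II or III by definition.

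Let $p$ be a branch point outside $\operatorname{Crit}f$. By (S1), there are coordinates on the base and on $S$ in which $f|_S=z^2$. Extend $z$ smoothly to a neighbourhood of $p$ in $X$, and put $w=f$. Then $dz_p$ is an orientation-preserving isomorphism on $T_pS$. The differential $dw_p$ vanishes on $T_pS$ and, by (S2), is an orientation-preserving isomorphism on $N_pS$. So $(z,w)$ is an oriented chart near $p$. In it, $f=w$ and $S=\{w=z^2\}$, which is the form I.

If such a point $p$ shares a fibre with another branch point or a critical point, replace $S$ near $p$ by $w=z^2+\varepsilon\chi(z)$. Here $\chi$ is a cutoff function equal to $1$ near $0$, and $\varepsilon$ is small and generic. This isotopy moves the branch value and creates no new branch points. It changes neither $f$ nor any number in the statement. So we may assume that the $l$ critical values and the $k$ other branch values are distinct.

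*Paths.* Take the base point $q$ and the $l$ paths that define the given factorization, moved slightly to avoid the $k$ other branch values. Isotope the identification $f^{-1}(q)\cong\Sigma$ so that $S$ meets this fibre in $p_1,\dots,p_n$.

The complement of the paths is a disc. We can therefore continue the system counterclockwise with paths to the $k$ branch values, and then with paths to $n$ further points of $S^2$. Lift the $i$-th of these last paths to $S$, starting at $p_i$, and call its endpoint $x_i$. Near $x_i$, choose a chart with $f=w$ and $S=\{z=0\}$, which is the form IV.

Rescale each chart by $(z,w)\mapsto(\lambda z,\lambda^2w)$ if $f=w$, and by $(z,w)\mapsto(\lambda z,\lambda w)$ if $f=zw$. Rescale the base coordinate by $\lambda^2$. This preserves the equations of $f$ and $S$. For large $\lambda$, every chart contains $M$, and the $l+k+n$ discs $f(M)$ are small and disjoint. Isotope the paths near their ends so that each disc meets the paths only in its radius $[0,1]$.

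*The normal field.* Every component $S_0$ of $S$ contains some $p_i$. So we can choose integers $a_i$ such that, for every component,
$$2k_0+r_0-\sum_{p_i\in S_0}a_i=S_0\cdot S_0,$$
where $k_0$ and $r_0$ count the branch points of forms I and II on $S_0$.

Define $\nu$ on each disc $S\cap M$ by the table, using model IV$_{-a_i}$ at $x_i$. By (3) and (F3), it extends to a section of $NS$ with no further zeros. Isotope the identification $f^{-1}(q)\cong\Sigma$, keeping the $p_i$ fixed, so that $\nu(p_i)=v_i$.

*Conclusion.* By (F1), $(X,S,\nu)$ is a bundle with fibre $(\Sigma,V)$ outside the discs. Over each disc it is a block, whose reference fibre is identified with $(\Sigma,V)$ by transport along the path. The Lemma and (F2) give (6). The curves in this relation are the vanishing cycles along the original paths, so they are isotopic in $\Sigma$ to the given $c_j$.

### Proof of (b)

By (F2), there is a bundle with fibre $(\Sigma,V)$ over a sphere with $l+k+n$ holes whose monodromies are the factors of (6). By the Lemma, each factor is also the monodromy of a block.

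By (F2) again, the boundary of each block is isomorphic to the bundle over the boundary of the corresponding hole, by an isomorphism matching the reference fibres. Glue in the blocks by these isomorphisms, using product collars.

We obtain a map $f\colon X\to S^2$, a closed surface $S\subset X$, and a section $\nu$ of $NS$. All critical points, branch points and zeros of $\nu$ lie at origins of models. The table shows that $f$ is a Lefschetz fibration and that $S$, oriented by $f$, satisfies (S1)–(S3). By construction, the vanishing cycles are $c_1,\dots,c_l$, and $S$ branches at the first $r$ critical points and at $k$ other points.

### Proof of (2)

In both (a) and (b), the monodromy of the branched covering $f|_S$ is the action of the factors of (6) on $p_1,\dots,p_n$. It is generated by one transposition for each edge of $\Gamma$. The components of $S$ correspond to the orbits of this action, hence to the components $K$ of $\Gamma$.

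The component $S_K$ has degree $n_K$ and $k_K+r_K$ simple branch points. The Riemann–Hurwitz formula gives
$$2-2g(S_K)=2n_K-k_K-r_K.$$
Adding the indices (3) over $S_K$ and applying (F3) gives
$$S_K\cdot S_K=2k_K+r_K-\sum_{p_i\in K}a_i.$$
This proves (2) and completes the proof of the theorem. $\blacksquare$

## References

**[BH1]** R. İ. Baykur and K. Hayano, *Multisections of Lefschetz fibrations and topology of symplectic 4-manifolds*, Geom. Topol. 20 (2016), 2335–2395. Statements and figures are numbered here as in arXiv:1309.2667.

**[BH2]** R. İ. Baykur and K. Hayano, *Hurwitz equivalence for Lefschetz fibrations and their multisections*, arXiv:1504.03051.

**[BHa]** R. İ. Baykur and N. Hamada, *Sections, pseudosections, and multisections of Lefschetz fibrations*, arXiv:2610.01776.

**[H]** M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

**[K]** A. Kas, *On the handlebody decomposition associated to a Lefschetz fibration*, Pacific J. Math. 89 (1980), 89–104.

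**[Ma]** Y. Matsumoto, *Lefschetz fibrations of genus two: a topological approach*, in Topology and Teichmüller Spaces, World Scientific, 1996, 123–148.

**[Mi]** J. Milnor, *Singular Points of Complex Hypersurfaces*, Annals of Mathematics Studies 61, Princeton University Press, 1968.

**[R]** L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. 58 (1983), 1–37.

**[Se]** P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000), 103–149.

**[Sm]** I. Smith, *Geometric monodromy and the hyperbolic disc*, Q. J. Math. 52 (2001), 217–228.

**[St]** N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.
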